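# Ground-state energy of the two-dimensional Bose gas: the two-loop constant in closed form

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy density of dilute bosons with a repulsive finite-range interaction in two spatial dimensions is obtained in closed form through third order in the two-body coupling. The constant that enters at this order was previously available only from numerical integration, and the published values conflict. The two-loop energy is first reduced, in any dimension, to a single master integral. In two dimensions this integral becomes elementary after an angular integration and a change of variables to the coefficients of a cubic polynomial. The constant is $J=6-12\log(4/3)$. Equivalently, the number $I\simeq1.0005$ of Mora and Castin is exactly $\frac{3\pi}{4}\left(1-2\log\frac43\right)$. Exact coefficients follow for the pressure, the speed of sound and all logarithms at fourth order. Two appendices contain the algebraic reduction and the evaluation of the cutoff terms.

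## I. Introduction

The two-dimensional Bose gas can be prepared with trapped atoms [1] and simulated accurately by quantum Monte Carlo methods [2]. Its interaction strength falls only logarithmically with the density, so corrections to mean-field theory remain visible even in very dilute systems. The coefficients of these corrections are universal numbers, independent of the shape of the potential.

The first term of the low-density expansion is due to Schick [3] and the second to Popov [4]. Both have been proved rigorously [5,6]. For bosons of mass $M$ at density $\rho$, the expansion through the third term has the form [7,8,9]

$$
\mathcal E=\frac{2\alpha_2\rho^2}{M}\left[1+\frac{\alpha_2}{\pi}\Big(\mathcal L+\tfrac12\Big)+\Big(\frac{\alpha_2}{\pi}\Big)^2\Big((\mathcal L+1)^2-J\Big)+\mathcal O(\alpha_2^3)\right],
\tag{1}
$$

where $\alpha_2$ is the two-body coupling at the momentum scale $\nu$ and $\mathcal L=\log(4\alpha_2\rho/\nu^2)$.

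The constant $J$ is a two-loop quantity. Andersen [7] evaluated it numerically and found $J=2(1+C)$ with $C=2.78\times10^{-3}$. Mora and Castin [8] reduced it to a convergent triple integral and found $J=8I/\pi$ with $I\simeq1.0005$, which is incompatible with Andersen's value. Beane [9] obtained every other term in eq. (1) analytically, by resumming the energy of $N$ bosons in a finite area. He left the constant undetermined and adopted Andersen's number. Pastukhov [10] later derived a different triple integral, whose numerical value supports Mora and Castin. Other recent work concerns effective-range and three-body corrections [11,12,13]. To our knowledge, $J$ has never been evaluated analytically.

The aim of this paper is to show that

$$
\boxed{\,J=6-12\log\frac43=2.547815\ldots\,}
\tag{2}
$$

We work in the loop expansion of the effective field theory (EFT), as in Refs. [7,14], and within that expansion the calculation is exact. We do not attempt a rigorous bound on the remainder in eq. (1).

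Several tools are borrowed. The density-phase formulation is Popov's [4], and our two-loop starting point is equivalent to that of Ref. [10]. Combining energy denominators so that two lines go on shell is the idea behind loop-tree duality [15]. We also use the standard large-momentum expansion of a one-loop integral [16]. The new steps are the reduction to one master integral and the evaluation of that integral.

Section II sets up the EFT and performs the reduction. The master integral is computed in section III. In section IV we renormalize, test the result and derive its thermodynamic consequences. Section V is a short conclusion. Appendix I proves the identity behind the reduction, and Appendix II evaluates two terms generated by the cutoffs.

## II. Effective field theory

### A. Two-body scattering

We set $\hbar=1$ and work in $D=2-2\epsilon$ spatial dimensions. The Hamiltonian density is

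$$
\mathcal H=\frac{\nabla\psi^\dagger\cdot\nabla\psi}{2M}+\frac g2\,\psi^\dagger\psi^\dagger\psi\psi .
\tag{3}
$$

Operators with more fields or derivatives are suppressed by powers of the density and do not affect eq. (1). Summing the two-body bubble diagrams gives the inverse $T$-matrix at relative momentum $p$,

$$
\frac1g+MN_D\,\frac{\pi\,(-p^2-i0)^{-\epsilon}}{\sin\pi\epsilon},
\qquad N_D\equiv\frac{1}{(4\pi)^{D/2}\Gamma(D/2)} .
$$

This is made finite by writing

$$
g=\frac{g_\nu}{1-t/\epsilon},\qquad t\equiv MN_D\,\nu^{-2\epsilon}g_\nu\equiv\frac{\alpha_2(\nu)}{\pi}.
\tag{4}
$$

At $\epsilon=0$ the phase shift obeys $\pi\cot\delta=\log(p^2/\nu^2)-1/t\equiv\log(p^2a_2^2)$, and therefore

$$
t=-\frac1{\log(\nu^2a_2^2)} .
\tag{5}
$$

These are the conventions of Ref. [9]. The scattering length $a$ of Refs. [8,10] is related to $a_2$ by $a_2=ae^\gamma/2$, where $\gamma$ is Euler's constant.

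### B. Perturbation theory at finite density

Write $\psi=\sqrt{\rho+\delta n}\,e^{i\theta}$. Operator-ordering terms are scaleless and vanish in dimensional regularization. At fixed particle number $\delta n$ has no zero mode, so there are no tadpoles.

We measure momenta in units of $\kappa=\sqrt{Mg\rho}$, putting $\mathbf k=\kappa\mathbf q$, and define

$$
x=\mathbf q^2,\qquad X=x+2,\qquad \omega=\sqrt{x(x+4)}=\sqrt{X^2-4},\qquad S=\frac x\omega .
\tag{6}
$$

The quadratic Hamiltonian has modes of energy $\kappa^2\omega/2M$, with

$$
\delta n_{\mathbf k}=\sqrt{\rho S}\,(b_{\mathbf k}+b^\dagger_{-\mathbf k}),\qquad
\theta_{\mathbf k}=\frac{b_{\mathbf k}-b^\dagger_{-\mathbf k}}{2i\sqrt{\rho S}} .
$$

The interactions needed at two loops are

$$
\mathcal H_3=\frac{\delta n(\nabla\theta)^2}{2M}-\frac{\delta n(\nabla\delta n)^2}{8M\rho^2},\qquad
\mathcal H_4=\frac{\delta n^2(\nabla\delta n)^2}{8M\rho^3}.
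$$

For $\mathbf q_1+\mathbf q_2+\mathbf q_3=0$, let $c_1=\mathbf q_2\cdot\mathbf q_3=(x_1-x_2-x_3)/2$, and cyclically. The cubic term creates three quanta with amplitude $\kappa^2\sqrt{S_1S_2S_3}\,W/(4M\sqrt N)$ and energy $\kappa^2\Omega/2M$, where

$$
W=\sum_{\rm cyc}c_1\Big(1+\frac1{S_2S_3}\Big),\qquad \Omega=\omega_1+\omega_2+\omega_3 .
$$

We add the zero-point energy, the first-order shift from $\mathcal H_4$ and the second-order shift from $\mathcal H_3$. In the thermodynamic limit this gives

$$
\mathcal E=\frac{g\rho^2}{2}\left[1+\frac{t_0}{2}\int\omega+\frac{t_0^2}{4}\,\mathcal K+\mathcal O(t_0^3)\right],
\tag{7}
$$

$$
\mathcal K=\int S\int xS-\frac16\iint\frac{S_1S_2S_3W^2}{\Omega}.
\tag{8}
$$

Here $t_0=MN_D\kappa^{-2\epsilon}g$. Each loop integral means $\int=\int_0^\infty dx\,x^{-\epsilon}\langle\cdots\rangle$, and the brackets denote the angular average. We will often need

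$$
\beta\equiv\langle\sin^2\phi\rangle=\frac{D-1}{D}=\tfrac12\left(1-\epsilon-\epsilon^2+\ldots\right).
$$

The one-loop integrals are Euler beta functions:

$$
T\equiv\int S=-4\beta\,\frac{\Gamma(\epsilon)\Gamma(1-2\epsilon)}{\Gamma(1-\epsilon)}=-\frac{4\beta}{\epsilon}+\mathcal O(\epsilon),
\qquad \int\omega=\frac{T}{1-\epsilon/2}.
\tag{9}
$$

### C. Reduction to one integral

Let $h=x_2x_3-c_1^2$ be the Gram determinant, which is symmetric in the three momenta. Define

$$
G=\frac{h\,(X_1+X_2+X_3)}{\omega_1\omega_2\omega_3},\qquad r_1=x_2x_3X_1+4(x_2+x_3+6)\,c_1 ,
$$

with $r_2$ and $r_3$ obtained cyclically. Appendix I proves the identity

$$
\frac{S_1S_2S_3W^2}{\Omega}=32\,\frac G\Omega+6+\sum_{\rm cyc}\frac{r_1}{\omega_2\omega_3}.
\tag{10}
$$

The constant is scaleless and integrates to zero. In the term containing $r_1$ we integrate over $\mathbf q_2$ and $\mathbf q_3$, using $X_1=x_2+x_3+2+2c_1$ and $\langle c_1\rangle=0$. The result is $2T\int xS+2T^2$. The three such terms cancel the contribution of $\mathcal H_4$ and leave

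$$
\mathcal K=-T^2-\frac{16}{3}\,\mathcal M,\qquad \mathcal M\equiv\iint\frac G\Omega .
\tag{11}
$$

This holds for every $D$.

## III. The master integral

### A. Ultraviolet subtractions

We first express the finite part of $\mathcal M$ through an ordinary integral in two dimensions. Put $f_0=G/\Omega$, and let $\Pi(x_1)$ be its integral over $\mathbf q_2$. For $x_2\to\infty$ one has $\langle f_0\rangle=\beta S_1/x_2+\mathcal O(x_2^{-3/2})$. Hence $\widehat\Pi=\Pi-\beta S/\epsilon$ is finite, and

$$
\mathcal M=\frac{\beta T}{\epsilon}+\int\widehat\Pi,\qquad
\widehat\Pi(x_1)\Big|_{\epsilon=0}=\lim_{R\to\infty}\left[\int_0^Rdx_2\,\langle f_0\rangle-\frac{S_1}{2}\log R\right].
\tag{12}
$$

Next consider large $x_1$. Since $0<X-\omega\le4/X$, replacing $f_0$ by $h/(\omega_1\omega_2\omega_3)$ changes $\Pi$ by at most $\mathcal O(x_1^{-3/2})$ for small $\epsilon$. What remains is a one-loop bubble, whose large-momentum expansion has two parts [16]. Where $x_2$ and $x_3$ are both large, one expands $1/\omega=1/x-2/x^2+\ldots$. Where $x_2$ stays finite, the angular average of $h/(\omega_2\omega_3)$ tends to $\beta S_2$, and likewise for $x_3$. Thus

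$$
\Pi(x_1)=\frac1{\omega_1}\left[\int\frac{h}{x_2x_3}-4\int\frac{h}{x_2^2x_3}+2\beta T\right]+\mathcal O(x_1^{-3/2}).
$$

One Feynman parameter gives the massless integrals,

$$
\int\frac{h}{x_2x_3}=\frac{c_\epsilon\,x_1^{1-\epsilon}}{2\epsilon},\qquad
\int\frac{h}{x_2^2x_3}=-(1-2\epsilon)\frac{c_\epsilon\,x_1^{-\epsilon}}{2\epsilon},
$$

where $c_\epsilon=\Gamma(1-\epsilon)^3\Gamma(1+\epsilon)/\Gamma(1-2\epsilon)=1+\mathcal O(\epsilon^3)$. It follows that

$$
\widehat\Pi(x)=\frac{c_\epsilon x^{-\epsilon}-2\beta}{2\epsilon}
+\frac1x\left[\frac{(1-4\epsilon)c_\epsilon x^{-\epsilon}}{\epsilon}+2\beta\Big(T+\frac1\epsilon\Big)\right]+\mathcal O(x^{-3/2}).
\tag{13}
$$

Both displayed terms are regular at $\epsilon=0$, and therefore so is the remainder. Integrating over $x>\Lambda$ by analytic continuation gives

$$
\int_\Lambda^\infty dx\,x^{-\epsilon}\,\widehat\Pi=\frac{1-4\epsilon}{2\epsilon^2}+\frac{2\beta}{\epsilon}\Big(T+\frac1\epsilon\Big)+V(\Lambda)+\mathcal O(\epsilon)+\mathcal O(\Lambda^{-1/2}),
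$$

with

$$
V(\Lambda)=\tfrac12\Lambda\log\Lambda-\Lambda+\tfrac12\log^2\Lambda+\log\Lambda .
\tag{14}
$$

By eq. (9), $(T+4\beta/\epsilon)^2=\mathcal O(\epsilon^2)$. The singular terms of $\mathcal M$ therefore add up to

$$
\frac{3\beta T}{\epsilon}+\frac{2\beta}{\epsilon^2}+\frac{1-4\epsilon}{2\epsilon^2}
=-\frac38T^2+\frac{4\beta-12\beta^2+1-4\epsilon}{2\epsilon^2}+\mathcal O(\epsilon^2)
=-\frac38T^2+\frac12+\mathcal O(\epsilon).
$$

We conclude that

$$
\mathcal M=-\frac38T^2+\frac12+\lim_{\Lambda\to\infty}\lim_{R\to\infty}\left[\mathcal B-\frac Q2\log R+V(\Lambda)\right]+\mathcal O(\epsilon).
\tag{15}
$$

Here $\mathcal B$ and $Q$ are evaluated at $D=2$. With $2\cosh\ell=\Lambda+2$, they are

$$
\mathcal B=\int_0^\Lambda dx_1\int_0^Rdx_2\,\langle f_0\rangle,\qquad
Q=\int_0^\Lambda S\,dx=2\sinh\ell-2\ell=\Lambda+2-2\log\Lambda+\mathcal O(\Lambda^{-1}).
\tag{16}
$$

For the rest of this section $D=2$. The symbol $\doteq$ denotes equality up to terms that vanish in the ordered limit of eq. (15).

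### B. Angular integration

The angular average of $f_0$ is obstructed by the square root $\omega_3$. To remove it we introduce

$$
f_i=\frac{G}{\Omega-2\omega_i},\qquad i=1,2,3 .
$$

Vanishing denominators are read as $\mathrm{Re}\,(\Omega-2\omega_i+i0)^{-1}$, a principal-value prescription that respects relabeling of the momenta. The combinations $f_+=f_0-f_3$ and $f_-=f_1+f_2$ are rational in $X_3$:

$$
f_\pm=\frac{2h}{\omega_1\omega_2}\,\frac{\sigma+X_3}{X_3^2-Z_\pm^2},\qquad
\sigma=X_1+X_2,\qquad Z_\pm=\sqrt{(\omega_2\pm\omega_1)^2+4}.
\tag{17}
$$

Write $f_0=f_++(f_3-f_2)+f_2$. In the integral of the last term, exchange the labels 1 and 2 on the part of the domain where $x_2<x_1$. This gives the exact decomposition

$$
\mathcal B=\mathcal B_++\mathcal B_-+\mathcal B_R-\mathcal B_\Lambda ,
\tag{18}
$$

where

$$
\mathcal B_+=\iint f_+,\qquad \mathcal B_-=\iint_{x_1<x_2}f_-,\qquad
\mathcal B_R=\iint(f_3-f_2),\qquad \mathcal B_\Lambda=\iint_{x_2>\Lambda}f_1 .
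$$

All four integrals are restricted to $x_1<\Lambda$ and $x_2<R$. The last two arise because these cutoffs are not symmetric in the three momenta.

Let $\phi$ be the angle between $\mathbf q_1$ and $\mathbf q_2$, and put $b=\sigma-2$. Then $X_3=b+2\sqrt{x_1x_2}\cos\phi$ and $h=x_1x_2\sin^2\phi$, so that

$$
\Psi(y)\equiv\Big\langle\frac{4h}{X_3+y}\Big\rangle=
\begin{cases}
b+y-\sqrt{(b+y)^2-4x_1x_2}, & b+y\ge2\sqrt{x_1x_2},\\[2pt]
b+y, & |b+y|<2\sqrt{x_1x_2}.
\end{cases}
\tag{19}
$$

The frequency $\omega$ is a strictly convex function of $|\mathbf q|$ that vanishes at the origin. Both $\omega_1+\omega_2$ and $|\omega_2-\omega_1|$ therefore lie in the range swept out by $\omega_3$ as $\phi$ varies. Hence the second line of eq. (19) applies to the pole at $X_3=Z_\pm$, while the first applies to the pole at $X_3=-Z_\pm$. Partial fractions give

$$
\omega_1\omega_2\langle f_\pm\rangle
=\frac{(\sigma+Z_\pm)\Psi(-Z_\pm)-(\sigma-Z_\pm)\Psi(Z_\pm)}{4Z_\pm}=-1+j_\pm ,
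$$

$$
j_\pm=\frac{\sigma-Z_\pm}{4Z_\pm}\sqrt{(b+Z_\pm)^2-4x_1x_2}.
\tag{20}
$$

### C. A change of variables

Take $x_1<x_2$. Put $X_i=2\cosh u_i$ for $i=1,2$, so that $\omega_i=2\sinh u_i$ and $dx_i/\omega_i=du_i$. Define $u_3>0$ by

$$
\sinh u_3=\sinh u_2\pm\sinh u_1 ,
$$

which makes $Z_\pm=2\cosh u_3$. The three numbers $z_1=e^{\pm u_1}$, $z_2=e^{u_2}$ and $z_3=-e^{u_3}$ then have the same sum as their reciprocals. Our new variables are

$$
s=\sum_iz_i=\sum_i\frac1{z_i}=\frac{\sigma-Z_\pm}{2},\qquad
v=\sinh\chi,\qquad \chi=\tfrac12(u_2\pm u_1+u_3).
\tag{21}
$$

Since $z_1z_2z_3=-e^{2\chi}$, the $z_i$ are the roots of

$$
P(z)=z^3-sz^2-e^{2\chi}(sz-1).
$$

The discriminant of $P$ is $e^{4\chi}\Delta$, where

$$
\Delta=s^4+18s^2-27+8s^3\cosh2\chi=16s^3\big(v^2+F(s)\big),\qquad
F(s)=\frac{(s-1)(s+3)^3}{16s^3}.
\tag{22}
$$

The radicand in eq. (20) equals $2\sum y_i^2-(\sum y_i)^2$ with $y_i=z_i+1/z_i-2$. From $\sum z_i^{2}=s^2+2se^{2\chi}$ and $\sum z_i^{-2}=s^2+2se^{-2\chi}$ we get

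$$
(b+Z_\pm)^2-4x_1x_2=2\left(2s^2+4s\cosh2\chi-8s+18\right)-(2s-6)^2=16s\cosh^2\chi .
$$

Differentiating eq. (21) gives the Jacobian,

$$
\left|\frac{\partial(s,2\chi)}{\partial(u_1,u_2)}\right|
=\frac{4}{\cosh u_3}\,\sinh\frac{u_2\mp u_1}{2}\,\cosh\frac{u_3\mp u_1}{2}\,\cosh\frac{u_3-u_2}{2}
=\frac{\sqrt\Delta}{Z_\pm}.
$$

Combining these three formulas, we obtain the identity that makes the integral elementary:

$$
j_\pm\,du_1\,du_2=\frac{ds\,dv}{\sqrt{v^2+F(s)}} .
\tag{23}
$$

It remains to find the ranges of $s$ and $v$. Both are positive, since $Z_\pm<\sigma$ and $u_2>u_1$. Conversely, for $s,\chi>0$ the cubic has exactly one negative root, and this root lies below $-1$ because $P(-1)>0$. The sign of $P(1)=(1-s)(1+e^{2\chi})$ decides whether the other two roots lie on the same side of 1. The wedge $0<u_1<u_2$ is therefore mapped one-to-one onto

$$
\{0<s<1,\ v>\sqrt{-F(s)}\}\quad\text{for } j_+,\qquad\qquad \{s>1,\ v>0\}\quad\text{for } j_- .
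$$

Along a line $u_2=U\to\infty$ with $u_1$ fixed, one has $s\to e^{\mp u_1}$ and $2v\sim e^U/\sqrt s$. For either sign, the integral over $v$ up to this line is

$$
\int\frac{dv}{\sqrt{v^2+F}}=U-\tfrac12\log|sF(s)|+o(1).
\tag{24}
$$

### D. The closed form

We begin with $\mathcal B_+$. For $u_2>u_1$, eq. (20) gives $j_+=e^{-u_1}+\mathcal O(e^{-u_2})$. Thus $j_+-e^{-u_1}-e^{-u_2}$ is absolutely integrable over the quadrant, and we may compute its integral on the square $u_1,u_2<U$ with $U\to\infty$. On this square $s>e^{-U}$, and the error in eq. (24) is $\mathcal O(e^{-U}/s)$. Adding the two wedges, we find

$$
\int_0^\infty\!\!\int_0^\infty du_1du_2\left(j_+-e^{-u_1}-e^{-u_2}\right)
=-\int_0^1ds\,\log\frac{(1-s)(s+3)^3}{16s^2}=2-20\log2+9\log3 .
$$

Restoring the subtracted terms and the $-1$ that accompanies $j_+$ gives

$$
\mathcal B_+\doteq(1-e^{-\ell}-\ell)\log R+\log\Lambda+2-20\log2+9\log3 .
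\tag{25}
$$

In the $j_-$ part of $\mathcal B_-$, the cutoff $u_1<\ell$ may be replaced by $s<e^\ell$. To see this, note that $s=e^{u_1}+e^{-u_2}-e^{-u_3}$ and $u_2-u_1<u_3<u_2$. These imply

$$
|s-e^{u_1}|<e^{-u_3}<e^{-\chi}\le\frac1{1+v}.
$$

Near the cutoff $F\approx\Lambda/16$, so by eq. (23) the replacement costs $\mathcal O(\Lambda^{-1/2}\log\Lambda)$, uniformly in $R$. Therefore

$$
\mathcal B_-\doteq-\ell\log R+\frac{\ell^2}{2}+\int_1^{e^\ell}ds\left[\log R-\frac12\log\frac{(s-1)(s+3)^3}{16s^2}\right].
$$

With $e^\ell=\Lambda+2+\mathcal O(\Lambda^{-1})$, this becomes

$$
\mathcal B_-\doteq(e^\ell-1-\ell)\log R-\Lambda\log\Lambda+(1+2\log2)\Lambda+\tfrac12\log^2\Lambda-6\log\Lambda-5+14\log2 .
\tag{26}
$$

The two cutoff terms are evaluated in Appendix II:

$$
\mathcal B_R\doteq-Q,
\tag{27}
$$

$$
\mathcal B_\Lambda\doteq\frac Q2\log\frac R\Lambda+(2\log2-1)\Lambda-\log\Lambda-9+12\log2 .
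\tag{28}
$$

Inserting eqs. (25)–(28) into eq. (18) and using eq. (16), we find

$$
\mathcal B\doteq\frac Q2\log R-V(\Lambda)+4-9\log\frac43 .
$$

All dependence on $R$ and $\Lambda$ cancels in eq. (15). This tests the calculation, since $V(\Lambda)$ was obtained independently from massless one-loop integrals. The result is

$$
\mathcal M=-\frac38T^2+\frac92-9\log\frac43+\mathcal O(\epsilon).
\tag{29}
$$

By eq. (11),

$$
\mathcal K=T^2-4J+\mathcal O(\epsilon),\qquad J=6-12\log\frac43 .
\tag{30}
$$

## IV. The density expansion

### A. Renormalization

We now verify that the number $J$ in eq. (30) is the constant in eq. (1). Let $\zeta=(1-t/\epsilon)^{-1}$ and $\mathcal L=\log(Mg_\nu\rho/\nu^2)$, which reduces to the earlier definition at $\epsilon=0$. Since $\kappa$ depends on the bare coupling, eq. (4) gives $g=\zeta g_\nu$ and $t_0=t\,e^{-\epsilon\mathcal L}\zeta^{1-\epsilon}$. Put

$$
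A=-\tfrac12\,T\,e^{-\epsilon\mathcal L}=\frac1\epsilon-(\mathcal L+1)+\mathcal O(\epsilon).
$$

Through order $t^2$, eqs. (7), (9) and (30) give

$$
\begin{aligned}
\frac{2\mathcal E}{g_\nu\rho^2}
&=\zeta-\frac{tA\,\zeta^{2-\epsilon}}{1-\epsilon/2}+t^2(A^2-J)\\
&=1+t\left[\frac1\epsilon-\frac{A}{1-\epsilon/2}\right]+t^2\left[\Big(\frac1\epsilon-A\Big)^2-J\right].
\end{aligned}
$$

As $\epsilon\to0$, the two brackets tend to $\mathcal L+\frac12$ and $(\mathcal L+1)^2-J$. This establishes eqs. (1) and (2).

### B. Comparison with earlier results

*One dimension.* The reduction, eq. (11), can be tested against the exactly solvable case $D=1$. There $h=0$, so $\mathcal M$ survives only through an ultraviolet pole. As $\epsilon\to\frac12$, the leading term of $\Pi$ is $c_\epsilon x^{-\epsilon}/2\epsilon$ with $c_\epsilon\sim\frac{\pi^2}{2}(1-2\epsilon)$, while $\int_\Lambda^\infty x^{-2\epsilon}dx\sim1/(2\epsilon-1)$. Hence $\mathcal M=-\pi^2/2$. Using $T=-4$ and $\gamma_1=Mg/\rho$, eq. (7) becomes

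$$
\mathcal E=\frac{g\rho^2}{2}\left[1-\frac{4}{3\pi}\sqrt{\gamma_1}+\Big(\frac16-\frac1{\pi^2}\Big)\gamma_1+\ldots\right].
$$

This is the known weak-coupling expansion of the Lieb–Liniger energy [17].

*The constant of Mora and Castin.* Differentiating eq. (1) at fixed $\nu$ gives the chemical potential,

$$
\mu=\frac{4\pi t\rho}{M}\Big[1+t(\mathcal L+1)+t^2\big((\mathcal L+1)(\mathcal L+2)-J\big)+\mathcal O(t^3)\Big].
$$

Now choose $\nu^2=eM\mu$, and write $t_\mu=-1/\log(eM\mu a_2^2)$ for the coupling at this scale. Then $\mathcal L+1=Jt_\mu^2+\mathcal O(t_\mu^3)$, and the density and the pressure $\mathcal P=\mu\rho-\mathcal E$ are

$$
\rho=\frac{M\mu}{4\pi}\left[\frac1{t_\mu}+Jt_\mu+\mathcal O(t_\mu^2)\right],\qquad
\mathcal P=\frac{M\mu^2}{8\pi}\left[\frac1{t_\mu}+\frac12+Jt_\mu+\mathcal O(t_\mu^2)\right].
\tag{31}
$$

The coupling $t_\mu$ is the expansion parameter of Ref. [8], and eq. (4) of that paper is this pressure with $8I/\pi$ in place of $J$. Therefore

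$$
I=\frac{3\pi}{4}\Big(1-2\log\frac43\Big)=1.0005246\ldots
\tag{32}
$$

This reproduces every digit of their value $1.0005$, which was obtained with a lattice regulator and different field variables.

*Pastukhov's integral.* Consider the convergent two-dimensional integral

$$
\mathcal Y=\iint\left[\frac{S_1S_2S_3(W+\Omega)^2}{\Omega}+\sum_{\rm cyc}(2-x_1+x_1S_1)(1-S_2)(1-S_3)\right].
$$

After a rescaling of the momenta, $-\mathcal Y/24$ is the constant in eq. (20) of Ref. [10]. Continue $\mathcal Y$ to $D$ dimensions and expand the square. The terms proportional to $(x_1+x_2+x_3)S_1S_2S_3$ cancel, and the other terms without the denominator $\Omega$ factorize. This leaves $\mathcal Y=6(T^2-\mathcal K)=24J$. The constant of Ref. [10], quoted there as $-2.54$, is thus exactly $-J$.

*The constant of Andersen and Beane.* All logarithms in eq. (1) agree with Refs. [7,9]. The constant $C=J/2-1$ of those papers is

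$$
C=2-6\log\frac43=0.273907\ldots,
\tag{33}
$$

which replaces $2.78\times10^{-3}$. A different convention for the scattering length cannot explain the discrepancy, because it would also shift the one-loop term, on which the calculations agree.

### C. Summary and discussion

The expansion is simplest at the scale $\nu^2=4\alpha_2\rho$, where $\mathcal L=0$ and the coupling solves $\pi/\alpha_2=-\log(4\alpha_2\rho a_2^2)$. Then

$$
\mathcal E=\frac{2\alpha_2\rho^2}{M}\left[1+\frac{\alpha_2}{2\pi}+\Big(12\log\frac43-5\Big)\frac{\alpha_2^2}{\pi^2}+\mathcal O(\alpha_2^3)\right].
\tag{34}
$$

Monte Carlo data are usually presented in terms of $\lambda=|\log\rho a^2|$. Solving for the coupling by iteration gives

$$
\mathcal E=\frac{2\pi\rho^2/M}{\lambda+\log\lambda+C_1+(\log\lambda+C_2)/\lambda+\ldots},
$$

with the known $C_1=-\log\pi-2\gamma-\frac12$ and

$$
C_2=\frac{21}{4}-12\log\frac43-\log\pi-2\gamma=-0.5013\ldots
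\tag{35}
$$

The speed of sound follows from $Mc_s^2=\rho\,d\mu/d\rho$. Using eq. (31) and $dt_\mu/d\log\mu=t_\mu^2$, we find

$$
\frac{\mu}{Mc_s^2}=1-t_\mu+\Big(12-24\log\frac43\Big)t_\mu^3+\mathcal O(t_\mu^4).
\tag{36}
$$

Finally, $J$ fixes the logarithms at the next order. Write the square bracket in eq. (1) as $\sum_nt^np_n(\mathcal L)$. Since $dt/d\log\nu^2=t^2$ and $d\mathcal L/d\log\nu^2=t-1$, the energy is independent of $\nu$ only if $p_n'=np_{n-1}+p_{n-1}'$. Hence

$$
p_3=(\mathcal L+1)^3+(\mathcal L+1)^2-\Big(18-36\log\frac43\Big)(\mathcal L+1)+\text{const}.
\tag{37}
$$

The remaining constant requires a three-loop calculation, which we have not performed.

## V. Conclusion

The universal ground-state energy of the two-dimensional Bose gas is now known analytically through third order in the coupling. Its two-loop constant, $6-12\log(4/3)$, settles the disagreement between the numerical evaluations in favor of Refs. [8,10] and supplies the number left open in Ref. [9].

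Two facts lie behind the simple answer. In any dimension, the squared three-phonon vertex reduces to a multiple of the Gram determinant, up to terms that factorize. In two dimensions, the angular integral then produces a square root that combines with the Jacobian to give the elementary measure of eq. (23). It would be interesting to learn whether the same variables simplify the two-loop condensate depletion, for which Ref. [10] gives a numerical value.

## Appendix I: The vertex identity

Let $\xi=x_1+x_2+x_3$. Using $\sum c_i=-\xi/2$, $S=x/\omega$ and $1/S=(x+4)/\omega$, we expand the square of $W$:

$$
S_1S_2S_3W^2=\sum_{\rm cyc}\frac{2c_2c_3(x_1+4)-\xi c_1x_1}{\omega_1}
+\frac{\sum_{\rm cyc}c_1^2x_1(x_2+4)(x_3+4)+\frac14\xi^2x_1x_2x_3}{\omega_1\omega_2\omega_3}.
\tag{A-1}
$$

The right side of eq. (10), multiplied by $\Omega$, is

$$
\sum_{\rm cyc}\frac{6\omega_1^2+r_2+r_3}{\omega_1}
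+\frac{32h(\xi+6)+\sum_{\rm cyc}r_1\omega_1^2}{\omega_1\omega_2\omega_3}.
\tag{A-2}
$$

All numerators are polynomials in the $x_i$. They can be compared with the help of

$$
c_1=x_1-\frac\xi2,\qquad c_1^2=x_2x_3-h,\qquad c_2c_3=h+c_1x_1,\qquad \sum_ix_i^2=\frac{\xi^2}{2}-2h .
$$

In both expressions, the numerator of $1/\omega_1$ reduces to $2x_1x_2x_3+8c_2c_3$, and the numerator of $1/(\omega_1\omega_2\omega_3)$ reduces to

$$
x_1x_2x_3\Big(\tfrac12\xi^2+8\xi+48-2h\Big)-2h\left(\xi^2+8\xi+4h\right).
$$

This proves eq. (10).

## Appendix II: Cutoff terms

### A. The term $\mathcal B_R$

Fix $\mathbf q_1$. The map $\mathbf q_2\to-\mathbf q_1-\mathbf q_2$ preserves the measure and exchanges $f_2$ with $f_3$. The inner integral in $\mathcal B_R$ is therefore the integral of $f_3\,[\theta(R-x_2)-\theta(R-x_3)]$.

In the variables $x_2$ and $y=x_3-x_2$, the measure is $dx_2\,dy/(2\pi\sqrt h)$, and $x_2$ runs over the oriented interval from $R-y$ to $R$. To leading order at large $R$,

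$$
h=x_1R-\frac{y^2}{4},\qquad f_3=\frac{2h}{R\,\omega_1(\omega_1-y)} .
$$

The inner integral thus tends to

$$
\lim_{R\to\infty}\frac{1}{\pi R\,\omega_1}\,\mathrm{PV}\!\int_{y^2<4x_1R}dy\,\sqrt{x_1R-\frac{y^2}{4}}\;\frac{y}{\omega_1-y}=-\frac{x_1}{\omega_1}=-S_1 .
$$

Integration over $x_1<\Lambda$ gives eq. (27).

### B. The term $\mathcal B_\Lambda$

In the region $x_1<\Lambda<x_2<R$ the denominator of $f_1$ is positive. Put $d=x_2-x_1$, and let $\bar f_1$ be $f_1$ with every $\omega_i$ replaced by $X_i$:

$$
\bar f_1=\frac{h}{X_1X_2X_3}+\frac{2h}{X_2X_3(X_3+d)},\qquad
\langle\bar f_1\rangle=\frac{\Psi(0)}{4X_1X_2}+\frac{\Psi(0)-\Psi(d)}{2dX_2}.
\tag{A-3}
$$

We integrate $f_1-\bar f_1$ and $\bar f_1$ separately.

*The difference.* The ratio of the two integrands is

$$
\frac{f_1}{\bar f_1}=\frac{X_1X_2X_3}{\omega_1\omega_2\omega_3}\left[1+\mathcal O\!\left(\frac{X_1^{-1}+X_3^{-1}}{d+\omega_3}\right)\right].
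$$

The correction in the bracket contributes $\mathcal O(\Lambda^{-1/2}\log\Lambda)$ to the integral. Since $X/\omega=1+\mathcal O(x^{-2})$ at large $x$, the prefactor matters only where $x_1$ or $x_3$ stays finite. These two regions are disjoint because $x_2>\Lambda$.

At finite $x_1$ one has $\langle\bar f_1\rangle\to x_1/(2X_1x_2)$, and the $x_2$ integral gives $\log(R/\Lambda)$.

At finite $x_3$, let $\phi'$ be the angle between $\mathbf q_1$ and $\mathbf q_3$. Then $d\approx2\sqrt{\Lambda x_3}\cos\phi'$ must be positive, $x_1$ runs over an interval of length $d$, and $\bar f_1\approx2x_3\sin^2\phi'/(X_3d)$. Integrating over $x_1$ and averaging over $\phi'$ gives $x_3/(2X_3)$.

Weighting each region by its factor $X/\omega-1$, we obtain

$$
\iint(f_1-\bar f_1)\doteq\frac12\log\frac R\Lambda\int_0^\Lambda\Big(S-\frac xX\Big)dx+\frac12\int_0^\infty\Big(S-\frac xX\Big)dx .
\tag{A-4}
$$

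By eq. (16), the last term equals $1-\log2$.

*The integral of $\bar f_1$.* Equation (19) gives

$$
\Psi(0)=2x_1+d+2-\sqrt{(d+2)^2+8x_1},\qquad \Psi(d)=2x_2+2-2\sqrt{x_2(d+2)+1}.
$$

Expanding eq. (A-3) at large $x_2$ with $w=d/x_2$ fixed, we find

$$
\langle\bar f_1\rangle=\frac{x_1}{2X_1x_2}+\frac{w^{-1/2}-1}{x_2}
+\frac{1-2w^{-1/2}+w^{-3/2}-2w^{-2}}{x_2^2}
+\mathcal O\Big(\frac{x_2}{d^4}+\frac1{X_1x_2d}\Big).
\tag{A-5}
$$

The first term combines with the first term of eq. (A-4) to give $\frac Q2\log(R/\Lambda)$. In the others we may send $R\to\infty$ and use $dx_1=x_2\,dw$, with $\Lambda<x_2<\Lambda/(1-w)$. The second term gives

$$
\Lambda\int_0^1dw\,\frac{\sqrt w}{1+\sqrt w}=(2\log2-1)\Lambda .
\tag{A-6}
$$

For what remains, we split the domain at $w=\eta\equiv\Lambda^{-1/4}$. Where $w>\eta$, the remainder in eq. (A-5) integrates to $\mathcal O(\Lambda^{-1/2})$, and the third term gives

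$$
\int_\eta^1dw\left(1-\frac2{w^{1/2}}+\frac1{w^{3/2}}-\frac2{w^2}\right)\log\frac1{1-w}
\doteq1-2(4-4\log2)+4\log2-2(1-\log\eta).
\tag{A-7}
$$

Where $w<\eta$, the square root in $\Psi(0)$ must be left unexpanded. There $\langle\bar f_1\rangle$ minus the first two terms of eq. (A-5) equals $(d-\sqrt{d^2+8\Lambda})/(2\Lambda d)$, up to terms whose integral is $\mathcal O(\eta^{1/2})$. At fixed $d$, the variable $x_1$ runs over an interval of length $d$. This region therefore contributes

$$
\frac1{2\Lambda}\int_0^{\eta\Lambda}dy\left(y-\sqrt{y^2+8\Lambda}\right)\doteq-1-\log\frac{\eta^2\Lambda}{2}.
\tag{A-8}
$$

The dependence on $\eta$ cancels between eqs. (A-7) and (A-8), whose sum is $13\log2-10-\log\Lambda$. Adding $\frac Q2\log(R/\Lambda)$, eq. (A-6) and the constant $1-\log2$ from eq. (A-4) gives eq. (28).
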